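\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\X{\mathbb{X}}
\def\PP{\mathbb{P}}
\def\O{\mathcal{O}}
\def\M{\mathcal{M}}
\def\Fl{\mathcal{F}l}
\def\Bun{\mathcal{B}un}
\def\cP{\mathcal{P}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\one{\mathbf{1}}
\def\bb{\mathbf{b}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\Ind{\mathrm{Ind}}
\def\Res{\mathrm{Res}}
\def\IC{\mathbf{IC}}
\def\qlb{\overline{\mathbb{Q}}_\ell}
\def\ua{{\underline{\alpha}}}
\def\ub{{\underline{\beta}}}
\def\ug{{\underline{\gamma}}}
\def\e{\varepsilon}
\def\Uh{\widehat{\mathfrak{U}}_{\mathbb{A}}}
\def\Ut{\mathfrak{U}^{tor}_{\mathbb{A}}}
\def\W{\mathfrak{W}}
\def\fN{\mathfrak{N}}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
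\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\title{Canonical bases of loop algebras via a Green correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\section*{Introduction}

In Lusztig's construction \cite{L}, the canonical basis of $\mathbf{U}_v^+(\mathfrak{g})$ is the set of simple perverse sheaves occurring in convolution products of constant sheaves on the stacks of representations of a quiver. These sheaves are a basis of a Grothendieck group by definition. What must be proved is that constant sheaves generate this group as an algebra over $\Z[v,v^{-1}]$. Lusztig does so by changing the orientation of the quiver with a Fourier--Deligne transform.

To reach quantum affine and toroidal algebras in their loop presentation, Schiffmann \cite{S} replaced the quiver by the category of $G$-equivariant coherent sheaves on a curve $X$ with $X/G\simeq\PP^1$, that is, by a weighted projective line. His main theorem \cite[Section 5.4, Theorem 5.1]{S} is the corresponding generation statement. It gives generators for the torsion part of the resulting algebra $\Uh$ and, if $X$ has genus at most one, topological generators for all of $\Uh$.

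No change of orientation is available here, and the proof in \cite{S} proceeds by describing the simple perverse sheaves. For torsion sheaves it uses a semismallness computation, the centre of the Hall algebra of a cyclic quiver and Lusztig's aperiodicity theorem. In positive rank it uses Harder--Narasimhan strata, followed by the classification of indecomposable bundles in genus zero and by mutations along Farey sequences in genus one. Schiffmann conjectured that the restriction on the genus is unnecessary, and asked for a replacement for the Fourier transform.

\medskip

We give a proof which uses none of these tools. It works over $\Z[v,v^{-1}]$ and never refers to the genus, so it also proves that conjecture. Its inputs are the decomposition theorem, the description of simple sheaves and line bundles, the splitting of rank two bundles on the ordinary $\PP^1$, and Young's rule.

The idea is the following. Let $E$ be a line bundle or an exceptional simple sheaf, of class $\e$, and let $\one_{m\e}$ be the constant perverse sheaf in class $m\e$. We show that for any simple $Q$ in the basis, the product $\one_{m\e}\star Q$ has at most one simple summand, once we discard the summands of products which begin with $\one_{(m+1)\e}$ or with a smaller line bundle. Indeed, by adjunction each remaining summand is detected by the restriction functor, and the Mackey filtration of the restriction has room for only one. The theorem then follows by triangularity. We do not obtain the explicit list of simple perverse sheaves given in \cite{S}, and we do not discuss the comparison of $\Uh$ with the quantum loop algebra, which is a separate step \cite[Section 12]{S}.

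\medskip

Several ideas are borrowed. The multiplicity one statement is modelled on Lusztig's key lemma \cite[10.3.2]{L}. Statements of this type were deduced from Mackey filtrations by Grojnowski and Vazirani \cite{GV} for affine Hecke algebras, and by Khovanov and Lauda \cite{KL} for quiver Hecke algebras. Our way of counting summands is the one behind the Green correspondence \cite{Gr} and Higman's criterion \cite{Hi}; see \cite{AK}, \cite{Z} for versions for adjoint functors. The Mackey filtration comes from \cite[9.2]{L} and \cite[Section 5.2]{S}; see also \cite{FLX}, \cite{SY}. Lemma~\ref{L:split} is a form of a result in \cite[Section 11.1]{S}, and the use of symmetric groups in Section 6.1 follows \cite[Section 6.2]{S}. All of these are proved here in the form we need.

Among related works, Pouchin \cite{P} defines crystal operators on the nilpotent cone of a weighted projective line. Yuan \cite{Y} has recently shown that, for curves of any genus without weights, the Frobenius traces of the simple summands of Eisenstein sheaves form a topological basis of the spherical Hall algebra. That proof relies on results from the geometric Langlands program, and its setting meets ours in the case of the unweighted $\PP^1$.

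\medskip

Sections 1 and 2 set up the stacks and the functors. The theorem is stated in Section 3. Section 4 introduces the summands to be discarded, Section 5 proves the multiplicity one statement, and Section 6 deduces the theorem.

\section{Coherent sheaves and moduli stacks}

\para{1.1. Weighted projective lines.} Let $k$ be an algebraically closed field and $\pi:\X\to\PP^1$ a weighted projective line over $k$, with weights $p_1,\ldots,p_N\geq2$ at points $\lambda_1,\ldots,\lambda_N$, where $N\geq0$. For a pair $(X,G)$ as in \cite{S}, one has $Coh_G(X)\simeq Coh(\X)$, the $\lambda_i$ being the branch points and the $p_i$ the ramification indices.

Let $K^+$ be the set of classes of sheaves in the Grothendieck group, and $\langle\,,\,\rangle$ the Euler form. The degree is normalized to be an integer; it is positive on nonzero torsion sheaves. We write $\gamma\leq\alpha$ if $\alpha-\gamma$ is the class of a \emph{torsion} sheaf. We use the following basic facts, for which see \cite{GL}, and \cite{Bi}, \cite{Bo} for the last one.

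\begin{enumerate}
\item[(a)] $Coh(\X)$ is hereditary. The torsion subsheaf $F^{tor}$ of a sheaf $F$ has finite length, and $F/F^{tor}$ is a vector bundle. Every vector bundle $V$ is an iterated extension of line bundles, and $\Ext^1(V,T)=0$ for $T$ torsion.
\item[(b)] The simple sheaves are the ordinary ones $\O_x$, for $x\neq\lambda_1,\ldots,\lambda_N$, all of class $\delta$, and the exceptional ones $S_{i,j}$, for $j\in\Z/p_i\Z$, of class $\alpha_{(i,j)}$. The relations between these classes are generated by $\sum_j\alpha_{(i,j)}=\delta$. For a torsion class $\tau$ we have $\langle\delta,\tau\rangle=\langle\tau,\delta\rangle=0$.
\item[(c)] The line bundles are the $\O(n\vec c+\sum k_i\vec x_i)$ with $n\in\Z$ and $0\leq k_i<p_i$, where $p_i\vec x_i=\vec c$. They have distinct classes. The exact functor $\pi_*$ takes this line bundle to $\O_{\PP^1}(n)$. For a line bundle $L$, we have $[L]\leq[L(n\vec c+\sum k_i\vec x_i)]$ if and only if $n\geq0$. The quotient $L(\vec x_i)/L$ is an exceptional simple sheaf. We abbreviate $L(n\vec c)$ to $L(n)$; its class is $[L]+n\delta$.
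\item[(d)] If $E$ is a line bundle or an exceptional simple sheaf, then $\mathrm{End}(E)=k$ and $\Ext^1(E,E)=0$.
\item[(e)] Via $\pi_*$, a family of vector bundles on $\X$ is the same as a family of vector bundles on $\PP^1$ with partial flags in the fibres at the $\lambda_i$. Fixing the class amounts to fixing the rank, the degree on $\PP^1$ and the types of the flags.
\end{enumerate}
These facts hold over any algebraically closed extension of $k$, with the same Grothendieck group, so we may apply them at geometric generic points.

\para{1.2. Stacks of sheaves and of flags.} For the standard material in this paragraph see \cite[Lecture 5]{S2} and \cite[Section 3]{GHS}. The stack $\M_\alpha$ of sheaves of class $\alpha\in K^+$ is smooth, and a sheaf without self-extensions is an open point of it. Vector bundles form an open substack $\Bun_\alpha$. We call an open substack \emph{bounded} if it is of finite type. The sheaves in a bounded open substack are quotients of one fixed direct sum of line bundles. If $\alpha$ is a torsion class, $\M_\alpha$ is itself bounded.

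Let $\ua=(\alpha_1,\ldots,\alpha_r)$ be a sequence in $K^+$ with sum $\alpha$; zero terms are allowed. Let $\Fl_\ua$ be the stack of flags $F=F^1\supset\cdots\supset F^{r+1}=0$ with $[F^i/F^{i+1}]=\alpha_i$. Thus $\alpha_1$ is the class of a quotient of $F$. Taking the subquotients and the total sheaf gives maps
$$\M_\ua:=\M_{\alpha_1}\times\cdots\times\M_{\alpha_r}\xleftarrow{\ q_\ua\ }\Fl_\ua\xrightarrow{\ p_\ua\ }\M_\alpha.$$
The map $p_\ua$ is a relative flag Quot scheme, so it is representable and proper.

If the complex $R\Hom$ between two families of objects is locally a two-term complex of vector bundles $V_0\to V_1$, then their extensions are classified by the \emph{vector bundle stack} $[V_1/V_0]$. Since $Coh(\X)$ is hereditary, $q_\ua$ is a composition of vector bundle stacks. In particular $\Fl_\ua$ is smooth.

\begin{lem}\label{L:irr}
The stacks $\M_\alpha$ and $\Fl_\ua$ are irreducible.
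\end{lem}

\begin{proof}
It suffices to show that $\M_\alpha$ is connected. Scaling extension classes connects a filtered sheaf to the direct sum of its subquotients. The cokernels of the nonzero maps $\O\to\O(1)$ form a family over $\PP^1$, so all the sheaves $\O_x$ and $\bigoplus_jS_{i,j}$ lie in one component. Hence, for a fixed $x$, a torsion sheaf can be connected to some $\O_x^{\oplus l}\oplus\bigoplus S_{i,j}^{\oplus n_{ij}}$ with $\min_jn_{ij}=0$ for all $i$. By (b) its class determines $l$ and the $n_{ij}$. Finally, two sheaves of class $\alpha$ and rank $r$ both contain $\O(n)^{\oplus r}$ for $n\ll0$, with torsion quotients of the same class.
\end{proof}

\section{Induction and restriction functors}

\para{2.1. Notations.} We use $\qlb$-sheaves on stacks \cite{LO}, with $\ell$ invertible in $k$, and ignore Tate twists. A \emph{complex} is assumed to be bounded and constructible on each bounded open substack. It is \emph{semisimple} if on each of them it is a direct sum of shifts of simple perverse sheaves.

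For a complex $K$ and a simple perverse sheaf $P$, let $[K:P]$ be the Jordan--H\"older multiplicity of $P|_U$ in $\bigoplus_i{}^pH^i(K|_U)$. Here $U$ is any bounded open substack on which $P$ is nonzero. We call $P$ a \emph{constituent} of $K$ if $[K:P]>0$. Multiplicities are subadditive in distinguished triangles.

Each functor $\Phi$ below is composed of shifts, inverse images, and direct images with compact support along maps of finite type. So the restriction of $\Phi(K)$ to a bounded open substack is computed from the restriction of $K$ to a sufficiently large bounded open substack. It follows that
\begin{equation}\label{E:mult}
[\Phi(K):P]\leq\sum_C\,[K:C]\,[\Phi(C):P],\quad\text{with equality if $K$ is semisimple.}
\end{equation}
If $q$ is a composition of vector bundle stacks, of relative dimension $d$, then $q^!=q^*[2d]$ and $q_!q^*=[-2d]$.

\para{2.2. The functors.} With $p=p_\ua$, $q=q_\ua$ and $d$ the relative dimension of $q$, put
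$$\Ind_\ua=p_!q^*[d]=p_*q^![-d],\qquad\Res_\ua=q_!p^*[d].$$
Thus $\Res_\ua$ is left adjoint to $\Ind_\ua$. We write $K_1\star\cdots\star K_r=\Ind_\ua(K_1\boxtimes\cdots\boxtimes K_r)$. This product is associative by base change. The perverse sheaf $\one_\alpha=\qlb[\dim\M_\alpha]$ is simple by Lemma~\ref{L:irr}, and $\one_0$ is the unit. The \emph{flag complex} of type $\ua$ is
$$\one_\ua=\one_{\alpha_1}\star\cdots\star\one_{\alpha_r}=p_!\qlb[\dim\Fl_\ua].$$
It is semisimple by the decomposition theorem \cite{BBD}, \cite{BL}. Hence any product of constituents of flag complexes is semisimple as well.

The first lemma is the analogue of Higman's criterion.

\begin{lem}\label{L:Higman}
Let $P$ be a constituent of a semisimple complex of the form $\Ind_\ua K$. Then $P$ is a constituent of $\Ind_\ua C$ for some constituent $C$ of $\Res_\ua P$.
\end{lem}

\begin{proof}
Choose bounded open substacks $U$, $V$, $U'$ with $P|_U\neq0$, $V\supset q(p^{-1}U)$ and $U'\supset U\cup p(q^{-1}V)$. After shifting $K$, there is a split injection $P\to\Ind_\ua K$ over $U'$. By adjunction it gives a map $\Res_\ua P\to K$ over $V$, and over $U$ it factors as
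$$P\to\Ind_\ua\Res_\ua P\to\Ind_\ua K.$$
So $P$ is a direct summand of $\Ind_\ua\Res_\ua P$ over $U$. Now apply \eqref{E:mult}.
\end{proof}

\para{2.3. The Mackey filtration.} Let $\ua=(\alpha_1,\ldots,\alpha_r)$ and $\ub=(\beta_1,\ldots,\beta_s)$ have the same sum $\alpha$. All matrices below have entries in $K^+$, and columns are read from top to bottom.

\begin{lem}\label{L:Mackey}
For each $i$, let $P_i$ be a constituent of a flag complex $\one_{\ug_i}$ on $\M_{\alpha_i}$. There are complexes $R_a$ on $\M_\ub$, indexed by the matrices $a=(a_{ij})$ with row sums $\alpha_i$ and column sums $\beta_j$, with the following properties.
\begin{enumerate}
\item[i)] For every simple perverse sheaf $C$, we have $[\Res_\ub(P_1\star\cdots\star P_r):C]\leq\sum_a[R_a:C]$.
\item[ii)] Each constituent of $R_a$ has the form $B_1\boxtimes\cdots\boxtimes B_s$, where $B_j$ is a constituent of the flag complex whose type is the $j$th column of a matrix $a'$. This matrix is obtained from $a$ by splitting the $i$th row, for each $i$, into consecutive rows whose sums are the terms of $\ug_i$.
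\item[iii)] If $r=s$ and there is a permutation $w$ such that $a_{ij}=0$ for $j\neq w(i)$, then $R_a$ is a shift of a simple perverse sheaf.
\end{enumerate}
\end{lem}

\begin{proof}
The stack $Z=\Fl_\ua\times_{\M_\alpha}\Fl_\ub$ classifies sheaves $F$ with two flags $F^\bullet$, $G^\bullet$. The flattening stratification for the sheaves $F/(F^i+G^j)$ divides it into locally closed substacks $Z_a$, on which the sheaves
$$(F^i\cap G^j)/(F^{i+1}\cap G^j+F^i\cap G^{j+1})$$
are flat of class $a_{ij}$. Let $f_a:Z_a\to\M_\ua$ and $g_a:Z_a\to\M_\ub$ be the projections, and put
$$R_a=g_{a!}f_a^*(P_1\boxtimes\cdots\boxtimes P_r).$$
By base change, the same formula with $Z$ in place of $Z_a$ gives $\Res_\ub(P_1\star\cdots\star P_r)$ up to shift. Over a bounded open substack of $\M_\ub$ there are finitely many strata. By semicontinuity of Hilbert polynomials, they can be ordered so that the union of each initial segment is open. The resulting triangles prove i).

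The flag $F^\bullet$ induces on $G^j/G^{j+1}$ a flag whose type is the column $a_{\bullet j}$. So $g_a$ factors through a map
$$h_a:Z_a\to\Fl_{a_{\bullet1}}\times\cdots\times\Fl_{a_{\bullet s}}.$$
We claim that $h_a$ is a composition of vector bundle stacks. View a flag as an object of the abelian category of chains $H^r\to\cdots\to H^1$ of sheaves. An extension of two flags is a flag, and $Z_a$ is the stack of iterated extensions of $s$ flags of the given types. Every flag is an iterated extension of chains $(0\to\cdots\to0\to A=\cdots=A)$, with $A$ in positions $i,\ldots,1$ for some $i$. The complex $R\Hom$ from such a chain to $H^\bullet$ is $R\Hom(A,H^i)$, by adjunction. Hence $R\Hom$ between two families of flags is perfect of amplitude $[0,1]$, and the claim follows.

In the situation of iii) we have $g_a=h_a$, and $f_a$ is $g_a$ followed by a permutation of the factors. So $R_a$ is a shift of the external product of the $P_i$ in another order, which proves iii).

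By \eqref{E:mult}, it suffices to prove ii) with each $P_i$ replaced by $\one_{\ug_i}$. Let $\ug$ be the concatenation of the $\ug_i$ and $Z'=\Fl_\ug\times_{\M_\alpha}\Fl_\ub$. By base change, $R_a$ is now a shift of the direct image with compact support of the constant sheaf on the preimage of $Z_a$ in $Z'$. This preimage is the union of the strata $Z'_{a'}$ with $a'$ as in ii). By the claim, $Z'_{a'}$ contributes a shift of $\one_{a'_{\bullet1}}\boxtimes\cdots\boxtimes\one_{a'_{\bullet s}}$.
\end{proof}

\section{The algebra $\Uh$}

\para{3.1. The simple perverse sheaves.} Let $\mho\subset K^+$ be the set of classes of simple sheaves and of line bundles. Let $\cP$ be the set of constituents of the flag complexes $\one_\ua$ with all $\alpha_i\in\mho$, including $\one_0$. Write $\cP^\alpha$ for the set of those which live on $\M_\alpha$. We say that a complex \emph{lies in} a subset of $\cP$ if all its constituents belong to that subset. A product of elements of $\cP$ lies in $\cP$.

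\begin{lem}\label{L:const}
i) If $p_\ua$ is dominant, then $\one_\alpha$ is a constituent of $\one_\ua$.\\
ii) Every flag complex lies in $\cP$. For $P\in\cP$, the constituents of $\Res_\ub P$ are external products of elements of $\cP$.
\end{lem}

\begin{proof}
If $p_\ua$ is dominant, then over a dense open substack the sheaves $R^ip_{\ua*}\qlb$ are local systems, and the one with $i=0$ contains $\qlb$. This proves i). By (a), the sheaf at the generic point of $\M_\alpha$ has a flag whose subquotients have classes in $\mho$. So $\one_\alpha\in\cP$ for all $\alpha$, and every flag complex lies in $\cP$. The last assertion follows from Lemma~\ref{L:Mackey} with $r=1$.
\end{proof}

\para{3.2. The algebra and the theorem.} Put $\A=\Z[v,v^{-1}]$. Let $\Uh[\alpha]$ be the module of formal sums $\sum_{P\in\cP^\alpha}c_P\bb_P$, with $c_P\in\A$, such that on each bounded open substack only finitely many $P$ with $c_P\neq0$ are nonzero. Two sums \emph{agree on} an open substack $U$ if their coefficients coincide for all $P$ with $P|_U\neq0$. The sums which agree with $0$ on $U$, for $U$ bounded, form a basis of neighbourhoods of $0$. Put $\Uh=\bigoplus_\alpha\Uh[\alpha]$; closures are taken in each degree.

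A semisimple complex $K$ lying in $\cP$ has a class $\bb_K$, with $\bb_{K[1]}=v\bb_K$. The rule $\bb_P\bb_Q=\bb_{P\star Q}$ extends to a continuous associative product, by Section 2.1. We write $\bb_\alpha=\bb_{\one_\alpha}$. Let $\Ut$ be the sum of the $\Uh[\alpha]$ over torsion classes $\alpha$; it involves only finite sums.

This is the algebra of \cite{S}, written in the language of stacks. The quotients $[Q_n^\alpha/G_n^\alpha]$ of the open Quot schemes used there are bounded open substacks exhausting $\M_\alpha$, and the transfer functors are the restrictions from one of them to another. The sheaf $\O(n)^{\oplus l}$ is an open point of its stack, so the intersection complex of its orbit is $\one_{l[\O(n)]}$.

\begin{theo}\label{T:main}
Let $\X$ be any weighted projective line.
\begin{enumerate}
\item[i)] The $\A$-algebra $\Ut$ is generated by the elements $\bb_{l\alpha_{(i,j)}}$ and $\bb_{l\delta}$ with $l\geq1$.
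\item[ii)] The $\A$-subalgebra generated by $\Ut$ and the elements $\bb_{l[\O(n)]}$, with $n\in\Z$ and $l\geq1$, is dense in $\Uh$.
\end{enumerate}
\end{theo}

Part i), together with part ii) for $X$ of genus at most one, is \cite[Theorem 5.1]{S}. Part ii) in general is the conjecture which follows that theorem.

\section{Some lemmas}

\para{4.1. Splitting off the torsion.} Put $t(F)=\deg F^{tor}$. For $d\geq0$, the locus $\{t\geq d\}$ in $\M_\alpha$ is the union of the images of the proper maps $p_{(\alpha-\tau,\tau)}$, over the finitely many torsion classes $\tau$ with $d\leq\deg\tau<d+\deg\delta$. So it is closed, and $t$ is bounded on each bounded open substack. For $P\in\cP$, let $t(P)$ be the value of $t$ at the generic point of the support of $P$.

\begin{lem}\label{L:split}
Let $P\in\cP^\alpha$. There are a torsion class $\tau$ of degree $t(P)$ and a constituent $A\boxtimes B$ of $\Res_{(\alpha-\tau,\tau)}P$, with $A,B\in\cP$ and $t(A)=0$, such that $A\star B\simeq P$ on the open substack $U=\{t\leq t(P)\}$.
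\end{lem}

\begin{proof}
Let $\tau$ be the class of the torsion subsheaf at the generic point of the support of $P$. Let $p,q$ be the maps attached to $(\alpha-\tau,\tau)$, and put $V=\Bun_{\alpha-\tau}\times\M_\tau$. For $F$ in $U$, a subsheaf of class $\tau$ can only be $F^{tor}$. So $p^{-1}U=q^{-1}V$, and over $U$ the proper map $p$ is injective on geometric points. It is also unramified, since $\Hom(F^{tor},F/F^{tor})=0$. Thus it is a closed immersion over $U$, and its image contains the support of $P|_U$.

By the vanishing of $\Ext^1$ in (a), $q^{-1}V$ is the classifying stack of a vector bundle over $V$. Hence $q^*$, suitably shifted, is an equivalence on perverse sheaves there. It follows that $P|_U$ is induced from a simple perverse sheaf $C$ on $V$, and that $\Res_{(\alpha-\tau,\tau)}P$ restricts on $V$ to a shift of $C$. By Lemma~\ref{L:const}, $C$ is the restriction of some $A\boxtimes B$ with $A,B\in\cP$.
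\end{proof}

\para{4.2. Ideals.} For a semisimple complex $K$ lying in $\cP$, let $\I(K)$ be the set of constituents of the products $K\star Q$ with $Q\in\cP$. It is a right ideal, in the sense that $P\in\I(K)$ implies $\I(P)\subset\I(K)$. For $\e\in\mho$ define a right ideal
$$\J_\e=\bigcup_{\gamma\in\mho,\ \gamma<\e}\I(\one_\gamma).$$
If $\e=\alpha_{(i,j)}$, this is empty. If $\e=\delta$, then $\gamma$ runs over the $\alpha_{(i,j)}$. If $\e=[L]$, then $\gamma$ runs over the classes of line bundles strictly contained in $L$.

\begin{lem}\label{L:small}
i) Every $P\in\cP$ of positive rank belongs to $\I(\one_{[L]})$ for some line bundle $L$.\\
ii) Let $\e\in\mho$ and $0\neq\gamma\leq\e$. Every $P\in\cP^\gamma$ other than $\one_\e$ belongs to $\J_\e$.
\end{lem}

\begin{proof}
Suppose first that $P$ has rank one, and apply Lemma~\ref{L:split}. Since $t(A)=0$, the class of $A$ is that of a line bundle $L$. As $\Bun_{[L]}=B\mathbb{G}_m$, we get $A=\one_{[L]}$, so $P\in\I(\one_{[L]})$. In general, $P$ is a constituent of a flag complex with terms in $\mho$. Cutting it after its first term of rank one shows that $P\in\I(P')$ for some $P'$ of rank one. This proves i).

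In ii), we have $P\in\I(\one_\eta)$ for some $\eta\in\mho$ with $\eta\leq\gamma$. This holds by i) in rank one, and by the definition of $\cP$ in rank zero. If $\eta=\e$, then $\gamma=\e$ and $P=\one_\e$. So $\eta<\e$.
\end{proof}

The next lemma is the only commutation relation we need.

\begin{lem}\label{L:straight}
If $\gamma,\e\in\mho$ and $\gamma<\e$, then $\one_\e\star\one_\gamma$ lies in $\J_\e$.
\end{lem}

\begin{proof}
\emph{First case: $\e=\delta$ and $\gamma=[S]$, with $S$ exceptional simple.} The fibre of $p=p_{(\delta,\gamma)}$ at $F$ is $\PP\Hom(S,F)$. It is nonempty because $\langle\gamma,\delta+\gamma\rangle=1$. It has dimension at most one because $S$ occurs at most twice as a composition factor of $F$. The locus $Y$ over which $p$ is a $\PP^1$-bundle is the image of the proper injective map $p_{(\delta-\gamma,2\gamma)}$. So the nonzero cohomology sheaves of $p_*\qlb$ are the constant sheaves on $\M_{\delta+\gamma}$ and on $Y$. Up to shift, these are $\one_{\delta+\gamma}$ and $\one_{\delta-\gamma}\star\one_{2\gamma}$.

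The latter lies in $\J_\delta$ by Lemma~\ref{L:small}. Since $\langle\delta+\gamma,\gamma\rangle=1$, every $F$ maps onto $S$. So $\one_{\delta+\gamma}$ is a constituent of $\one_\gamma\star\one_\delta$ by Lemma~\ref{L:const}, and it too belongs to $\J_\delta$.

\smallskip

\emph{Second case: $\e=[L]$ and $\gamma=[L']$, with $L,L'$ line bundles.} Let $P$ be a constituent of $\one_\e\star\one_\gamma$, and take $A$ as in Lemma~\ref{L:split}. As $P\in\I(A)$, it suffices to show that $A\in\J_\e$. By Lemma~\ref{L:Mackey}, $A$ is a constituent of some $\one_{\e'}\star\one_{\gamma'}$ with $\e'\leq\e$ and $\gamma'\leq\gamma$. If $\e'<\e$, we conclude by Lemma~\ref{L:small}. If $\e'=\e$, note that $\gamma'$ is the class of a subsheaf of a vector bundle, hence of a line bundle. Replacing $(P,\gamma)$ by $(A,\gamma')$, we may therefore assume that $t(P)=0$.

Put $\alpha=\e+\gamma$ and write $L=L'(n\vec c+\sum k_i\vec x_i)$ with $n\geq0$ and $0\leq k_i<p_i$. Let $\mathcal{B}$ be the stack of bundles of rank two and degree $n$ on $\PP^1$. Its points are the bundles
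$$V_a=\O_{\PP^1}(a)\oplus\O_{\PP^1}(n-a),\qquad a\geq n/2.$$
Their automorphism groups are connected, so the simple perverse sheaves on $\mathcal{B}$ are the intersection complexes $\IC(V_a)$. By (e), the map
$$f:\Bun_\alpha\to\mathcal{B},\qquad F\mapsto\pi_*(F\otimes L'^{-1})$$
is smooth and surjective with connected fibres. So $f^*$ takes simple perverse sheaves to shifts of simple perverse sheaves.

For $a\in\Z$, let $K_a$ be the direct image on $\mathcal{B}$ of the constant sheaf on the stack of pairs consisting of a bundle $V$ and a line in $\Hom(\O_{\PP^1}(a),V)$. We have $\Hom(L'(a),F)=\Hom(\O_{\PP^1}(a),f(F))$, compatibly with families. So base change gives, up to shift,
\begin{equation}\label{E:Ka}
(\one_{[L(-a)]}\star\one_{[L'(a)]})|_{\Bun_\alpha}\simeq f^*K_a.
\end{equation}
The case $a=0$ shows that $P|_{\Bun_\alpha}$ is a shift of $f^*\IC(V_b)$ for some $b\geq n/2\geq0$. The support of $K_b$ is $\{V_a\mid a\geq b\}$, and $V_b$ is open in it. Hence $\IC(V_b)$ is a constituent of $K_b$, and \eqref{E:Ka} gives $P\in\I(\one_{[L(-b)]})$. If $b>0$ we are done.

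If $b=0$, then $n=0$ and $V_0$ is open in $\mathcal{B}$, so $P=\one_\alpha$. Since $L\not\simeq L'$, some $k_i$ is positive. Put $M=L'(k_i\vec x_i)$. By (c),
$$\langle[M],\alpha\rangle=\chi(\O_{\PP^1})+\chi(\O_{\PP^1}(-1))=1.$$
So every bundle of class $\alpha$ contains $M$, and $\one_\alpha$ is a constituent of $\one_{\alpha-[M]}\star\one_{[M]}$ by Lemma~\ref{L:const}. As $\alpha-[M]=\e-[M/L']<\e$, Lemma~\ref{L:small} gives $P\in\J_\e$.
\end{proof}

\begin{cor}\label{C:ideal}
Let $\e\in\mho$.
\begin{enumerate}
\item[i)] If $P\in\J_\e$, then $\one_\e\star P$ lies in $\J_\e$.
\item[ii)] If $A_1,\ldots,A_m\in\cP^\e$ are not all equal to $\one_\e$, then $A_1\star\cdots\star A_m$ lies in $\J_\e$.
\end{enumerate}
\end{cor}

\begin{proof}
Part i) follows from Lemma~\ref{L:straight} by associativity. In ii), the first $A_j$ different from $\one_\e$ belongs to $\J_\e$ by Lemma~\ref{L:small}, and we apply i) to the factors before it.
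\end{proof}

\para{4.3. Powers of a generator.} For $\e\in\mho$ and $m\geq1$ we define a dense open substack $\M^\circ_{m\e}$ of $\M_{m\e}$. If $\e$ is the class of a line bundle or exceptional simple sheaf $E$, it is the point $E^{\oplus m}$. If $\e=\delta$, it consists of the direct sums of $m$ distinct ordinary simple sheaves.

\begin{lem}\label{L:power}
i) A constituent $P$ of $\one_\e^{\star m}$ which vanishes on $\M^\circ_{m\e}$ belongs to $\J_\e$.\\
ii) If $\e\neq\delta$, then $[\one_\e^{\star m}:\one_{m\e}]=m!$, and all other constituents of $\one_\e^{\star m}$ belong to $\J_\e$.
\end{lem}

\begin{proof}
An iterated extension of copies of $E$, or of distinct ordinary simple sheaves, is split. So $\Res_{(\e,\ldots,\e)}P$ vanishes on a nonempty open substack, and $\one_\e\boxtimes\cdots\boxtimes\one_\e$ is not one of its constituents. Now i) follows from Lemma~\ref{L:Higman}, Lemma~\ref{L:const} ii) and Corollary~\ref{C:ideal} ii).

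If $\e\neq\delta$, then $\M^\circ_{m\e}=BGL_m$, so $\one_{m\e}$ is the only simple perverse sheaf which does not vanish on it. A subsheaf of $E\otimes k^m$ of class $\e$ is isomorphic to $E$, so it is given by a line in $k^m$. Thus the fibre of $p_{(\e,\ldots,\e)}$ at $E^{\oplus m}$ is the variety of complete flags in $k^m$, whose cohomology has dimension $m!$. This proves ii).
\end{proof}

\section{Multiplicity one}

In this section $\e$ is the class of a line bundle or exceptional simple sheaf $E$. For $m\geq1$ put
$$\J_\e^m=\J_\e\cup\I(\one_\e^{\star m})=\J_\e\cup\I(\one_{m\e}).$$
The two expressions agree by Lemma~\ref{L:power}, and the first shows that $\J_\e^{m+1}\subset\J_\e^m$.

\begin{prop}\label{P:key}
For $Q\in\cP^\beta$ and $m\geq1$, the complex $\one_{m\e}\star Q$ has at most one constituent outside $\J_\e^{m+1}$, counted with multiplicity.
\end{prop}

\begin{proof}
All constituents are counted with multiplicity. Put $\ub=(\e,\ldots,\e,\beta)$, with $m$ terms $\e$, and $K=\one_\e^{\star m}\star Q$. Call a simple perverse sheaf $C$ on $\M_\ub$ \emph{negligible} if $\Ind_\ub C$ lies in $\J_\e^{m+1}$.

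Suppose that $\one_{m\e}\star Q$ has two constituents outside $\J_\e^{m+1}$. Then $K$ has at least $2\cdot m!$ such constituents, by Lemma~\ref{L:power}. The restriction of each of them has a non-negligible constituent, by Lemma~\ref{L:Higman}. Since $K$ is semisimple, \eqref{E:mult} shows that $\Res_\ub K$ has at least $2\cdot m!$ non-negligible constituents. We will show that it has at most $m!$.

Apply Lemma~\ref{L:Mackey} to the factors $\one_\e,\ldots,\one_\e,Q$, with $\ug_i=(\e)$ for $i\leq m$. The matrices $a$ are square of size $m+1$, and their first $m$ rows are not split in passing to $a'$. Call one of these $m$ rows \emph{plain} if it has the entry $\e$ in one of the first $m$ columns. All other entries of that row and of that column are then zero. There are $m!$ matrices whose first $m$ rows are all plain, and each contributes exactly one constituent, by Lemma~\ref{L:Mackey} iii).

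It remains to show that for any other matrix $a$, every constituent
$$C=A_1\boxtimes\cdots\boxtimes A_m\boxtimes B$$
of $R_a$ is negligible. By Corollary~\ref{C:ideal} ii), we may assume that $A_j=\one_\e$ for all $j$. Then, with $a'$ as in Lemma~\ref{L:Mackey} ii), the sheaf $E$ has a flag of type $a'_{\bullet j}$ for each $j\leq m$.

Let $i\leq m$ be the first row which is not plain. If $a_{ij}\neq0$ with $j\leq m$, then the entries above it are zero, so it is the class of a quotient of $E$. This quotient is proper, since $a_{ij}\neq\e$. A proper quotient of a simple sheaf is zero, and a proper quotient of a line bundle is torsion. In both cases the last entry $\gamma=a_{i,m+1}$ of the row satisfies $0\neq\gamma\leq\e$.

The entries above $\gamma$ are zero, so $B\in\I(\one_\gamma)$. If $\gamma=\e$, then $\Ind_\ub C=\one_\e^{\star m}\star B$ lies in $\I(\one_\e^{\star(m+1)})$. If $\gamma<\e$, it lies in $\J_\e$, by Lemma~\ref{L:small} and Corollary~\ref{C:ideal} i). In either case $C$ is negligible.
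\end{proof}

\begin{cor}\label{C:key}
If $P\in\J_\e^m\setminus\J_\e^{m+1}$, there are $Q\in\cP$ and $d\in\Z$ such that $\bb_P-v^d\bb_{m\e}\bb_Q$ involves only elements $\bb_{P'}$ with $P'\in\J_\e^{m+1}$.
\end{cor}

\begin{proof}
Choose $Q$ such that $P$ is a constituent of $\one_{m\e}\star Q$, and apply Proposition~\ref{P:key}.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

\para{6.1. Torsion classes.} Let $\W^{tor}$ be the subalgebra generated by the elements listed in i). Fix a nonzero torsion class $\alpha$, and assume by induction that $\W^{tor}$ contains the components of $\Ut$ of smaller degree.

Let $\e=\alpha_{(i,j)}$. Then $\J_\e^m\cap\cP^\alpha$ is empty for large $m$. Descending induction on $m$, using Corollary~\ref{C:key}, gives $\bb_P\in\W^{tor}$ for all $P\in\J_\e^1\cap\cP^\alpha$. Letting $(i,j)$ vary, we obtain
\begin{equation}\label{E:Jdelta}
\bb_P\in\W^{tor}\quad\text{for all }P\in\J_\delta\cap\cP^\alpha.
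\end{equation}

By Corollary~\ref{C:ideal} i), a product of factors $\one_\delta$ and $\one_{\alpha_{(i,j)}}$ lies in $\J_\delta$ unless all its factors are $\one_\delta$. So we may assume that $\alpha=m\delta$. By Lemma~\ref{L:power} i), we need only treat the constituents of $\one_\delta^{\star m}$ which do not vanish on $\M^\circ_{m\delta}$.

Over $\M^\circ_{m\delta}$, the map $p_{(\delta,\ldots,\delta)}$ is the $\mathfrak{S}_m$-covering which orders the $m$ summands. This covering is connected by Lemma~\ref{L:irr}. The constituents in question are therefore the intersection complexes $\IC_\nu$ attached to the irreducible representations of $\mathfrak{S}_m$, indexed by the partitions $\nu$ of $m$. For a partition $\mu=(\mu_1,\ldots,\mu_s)$ of $m$, the map $p_{(\mu_1\delta,\ldots,\mu_s\delta)}$ is, over $\M^\circ_{m\delta}$, the quotient of this covering by the Young subgroup $\mathfrak{S}_\mu$. Moreover, all constituents of $\one_{\mu_1\delta}\star\cdots\star\one_{\mu_s\delta}$ occur in $\one_\delta^{\star m}$, by Lemma~\ref{L:const} i). Young's rule, Lemma~\ref{L:power} i) and \eqref{E:Jdelta} now give
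$$\bb_{\mu_1\delta}\cdots\bb_{\mu_s\delta}-\sum_\nu K_{\nu\mu}\bb_{\IC_\nu}\in\W^{tor},$$
where the $K_{\nu\mu}$ are the Kostka numbers. They form a unitriangular integer matrix \cite[I.6--I.7]{M}, so every $\bb_{\IC_\nu}$ belongs to $\W^{tor}$. This proves i).\qed

\para{6.2. Positive rank.} Let $\W$ be the closure of the subalgebra in ii); it is again a subalgebra. Fix $r\geq1$, and assume by induction that $\W$ contains all components of $\Uh$ of rank less than $r$.

Let $\fN_d$ be the module of elements of rank $r$ which involve only $\bb_P$ with $t(P)\geq d$. We must show that $\fN_0\subset\W$. For $F'\subset F$ we have $t(F)\geq t(F')$, and $t(F)=t(F/F')+\deg F'$ if $F'$ is torsion. Hence, for $B\in\cP^\tau$ with $\tau$ a torsion class,
\begin{equation}\label{E:N}
\bb_B\,\fN_d\subset\fN_d,\qquad\fN_d\,\bb_B\subset\fN_{d+\deg\tau}.
\end{equation}

\smallskip

\emph{Step 1. Every product $\bb_{m[L]}\bb_Q$ of rank $r$, with $L$ a line bundle and $m\geq1$, belongs to $\W+\fN_1$.}

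If $m<r$, both factors belong to $\W$. If $m=r$, it suffices by \eqref{E:N} to treat $\bb_{r[L]}$. For $L=\O(n)$ this is one of the generators. Any other line bundle is reached from some $\O(n)$ by steps $L'\subset L=L'(\vec x_i)$ with exceptional simple quotient $S$. A bundle $F$ of class $r[L]$ satisfies $\dim\Hom(F,S)=r\langle[L],[S]\rangle=r$. So it has exactly one quotient of class $r[S]$, namely $F\to S\otimes\Hom(F,S)^*$. Thus the proper map $p_{(r[S],r[L'])}$ is bijective on geometric points over $\Bun_{r[L]}$, and
$$\bb_{r[L]}\in\bb_{r[S]}\bb_{r[L']}+\fN_1.$$
We conclude by \eqref{E:N} and induction on the number of steps.

\smallskip

\emph{Step 2. For every $P\in\cP^\alpha$ of rank $r$, we have $\bb_P\in\overline{\W+\fN_1}$.}

Fix a bounded open substack $U\subset\M_\alpha$. We show that for $P\in\J_{[L]}^m\cap\cP^\alpha$, the element $\bb_P$ agrees on $U$ with an element of $\W+\fN_1$. The case $m=1$ covers all of $\cP^\alpha$, by Lemma~\ref{L:small} i). We use ascending induction on $\deg L$ and, for fixed $L$, descending induction on $m$.

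The sheaves in $U$ are quotients of a fixed sum of line bundles, so the degrees of their rank one quotients are bounded below. Hence for $\deg L\ll0$ all elements of $\J^1_{[L]}\cap\cP^\alpha$ vanish on $U$. This starts the first induction. For $m>r$ we have $\J_{[L]}^m\cap\cP^\alpha\subset\J_{[L]}$, which is covered by line bundles of smaller degree. This starts the second. The passage from $m+1$ to $m$ follows from Corollary~\ref{C:key} and Step 1, since only finitely many of the $P'$ in that corollary are nonzero on $U$.

\smallskip

\emph{Step 3. Conclusion.}

Let $P$ have rank $r$ and put $d=t(P)$. Lemma~\ref{L:split} gives $\bb_P\in\bb_A\bb_B+\fN_{d+1}$, where $A$ has rank $r$ and $B$ has a torsion class of degree $d$. Step 2 for $A$ and \eqref{E:N} give $\bb_P\in\overline{\W+\fN_{d+1}}$. Thus $\fN_d\subset\overline{\W+\fN_{d+1}}$ for all $d$, and therefore $\fN_0\subset\overline{\W+\fN_d}$ for all $d$. On a given bounded open substack, the elements of $\fN_d$ agree with $0$ once $d$ is large. Since $\W$ is closed, $\fN_0\subset\W$. This proves ii).\qed

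\end{document}
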